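\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cm]{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title{Classification of Baker--Akhiezer functions\\ of Macdonald--Ruijsenaars type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Chalykh's axioms for a difference Baker--Akhiezer function on an arbitrary periodic arrangement of real hyperplanes, with arbitrary real shifts. We prove that the function exists if and only if its non-relativistic analogue exists at every flat of codimension two, and that it is then bispectral. We find all planar arrangements for which it exists, which gives an explicit criterion in every dimension. Besides arrangements of root system type and one deformed family, the planar list contains exactly three exceptional series, all related to the configuration $AG_2$.
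\end{abstract}

\section{Introduction}

The quantum Calogero--Moser--Sutherland (CMS) system has a relativistic version, due to Ruijsenaars \cite{R}, whose Hamiltonians are difference operators. Macdonald \cite{M} and Koornwinder \cite{Ko} found such operators for all root systems. At integer couplings the eigenfunctions of all these systems are elementary. They are multi-dimensional Baker--Akhiezer (BA) functions, determined by their values being equal on certain pairs of parallel hyperplanes.

For CMS systems this description goes back to Chalykh, Styrkas and Veselov \cite{CV,CSV}. The conditions are overdetermined, and solutions have been found one family at a time: for root systems \cite{CSV,Ch00}, for their deformations \cite{Ch00,F,MRV}, and for the planar configuration $AG_2$ by Feigin and Vrabec \cite{FV}. In each case the BA function is bispectral. Chalykh \cite{Ch02} introduced the relativistic, or difference, BA functions and constructed them for root systems and for the deformation $A_n(m)$; see also \cite{CE}.

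In this paper we ask which configurations admit a difference BA function. We assume no symmetry, no bound on the number of directions, and no special form of the shifts.

Let us give the definitions. Let $V=\R^n$ with the standard inner product, extended bilinearly to $\C^n$. To a hyperplane $H=\{y\in V\colon (u,y)=c\}$, $|u|=1$, and a finite set $A_H\subset\R_{>0}$ we associate the conditions
\begin{equation}\label{qi}
f(z+su)=f(z-su)\quad\text{at } (u,z)=ic,\qquad s\in A_H,
\end{equation}
on a function of $z\in\C^n$. The number $m_H=|A_H|$ is the multiplicity of $H$. A hyperplane with the empty set is regarded as absent.

Let $\Lambda\subset V$ be a lattice of rank $n$. A \emph{periodic configuration} $\cH$ is a locally finite collection of pairs $(H,A_H)$, invariant under translations by $2\pi\Lambda^*$, whose normals span $V$. Each $H$ has a primitive normal $\alpha_H\in\Lambda$, defined up to a sign that will not matter. Let $\cN$ be the Minkowski sum of the segments $m_H[0,\alpha_H]$ over all $H$ modulo translations.

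\begin{definition}\label{def}
A BA function for $\cH$ is a non-zero function
\[
\psi(z,x)=e^{(z,x)}\sum_{\gamma\in\cN\cap\Lambda}P^{\gamma}(x)\,e^{(\gamma,z)}
\]
with meromorphic coefficients $P^\gamma$, which satisfies \eqref{qi} in $z$ for all $H\in\cH$.
\end{definition}

For root systems this is the definition in \cite{Ch02,CE}. A \emph{planar configuration} $\cA$ is a finite set of lines $a\subset\R^2$ through the origin, with unit normals $u_a$ and sets $A_a$. An \emph{additive BA function} for $\cA$ is a function $P(z,x)e^{(z,x)}$ satisfying \eqref{qi}, where $P$ is a polynomial in $z$ with highest term $\prod_a(u_a,z)^{m_a}$. This is the notion used in \cite{CSV,FV}, with arbitrary sets of shifts. If $X$ is a flat of $\cH$ of codimension two, then the hyperplanes containing $X$ define a planar configuration $\cH_X$ in the plane orthogonal to $X$.

\begin{theorem}\label{thmA}
A periodic configuration $\cH$ admits a BA function if and only if every $\cH_X$ admits an additive BA function.
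\end{theorem}

To state the classification, put
\[
[m]=\{1,\dots,m\},\qquad \Sigma(a,b)=[a]\cup\{\hf,\tfrac32,\dots,b-\hf\},\qquad E_m=[3m]\cup\{3m+2\}.
\]
Let $\beta_1,\beta_2,\beta_3\in\R^2$ be unit vectors with zero sum.

\begin{theorem}\label{thmB}
Let $n=2$. If $\cH$ has two directions, then it admits a BA function if and only if they are orthogonal. If it has more, then it admits a BA function if and only if it is one of the following, up to a similarity of the arrangement and a common rescaling of the sets. Here $k,l,m\in\N$, and all arguments of $\Sigma$ are non-negative integers.
\begin{itemize}
\item[$(A)$] The lines $(\beta_i,y)\in\Z$, with the set $[m]$.
\item[$(B_1)$] The three families $y_1\pm y_2\in\Z$; $y_i\in\Z$; $y_i\in\hf+\Z$, with the respective sets $\frac1{\sqrt2}[m]$; $\Sigma(a,b)$; $\Sigma(c,d)$.
\item[$(B_2)$] The same three families, with the sets $\Sigma(a,b)$; $\frac1{\sqrt2}[k]$; $\frac1{\sqrt2}[l]$.
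\item[$(C)$] For $\kappa>1$, the lines $y_1\pm\sqrt\kappa\,y_2\in\Z$ with the set $\{\hf\sqrt{1+\kappa}\}$ and, for $\varepsilon=0,\hf$, the lines $y_1\in\varepsilon+\Z$ with $\Sigma(a_\varepsilon,b_\varepsilon)$ and the lines $\sqrt\kappa\,y_2\in\varepsilon+\Z$ with $\sqrt\kappa\,\Sigma(a'_\varepsilon,b'_\varepsilon)$, where
\[
2a_\varepsilon+1=\kappa(2a'_\varepsilon+1),\qquad b_\varepsilon=\kappa b'_\varepsilon .
\]
\item[$(G)$] The lines $(\beta_i-\beta_j,y)\in\Z$ with the set $\sqrt3[m]$, and the lines $(\beta_i,y)\in\Z$ with one of the sets $[l]$, $3[l]$, $E_m$.
\item[$(AG)$] The three families $(\beta_i-\beta_j,y)\in\Z$; $(\beta_i,y)\in\Z$; $(\beta_i,y)\in\hf+\Z$, either with the sets $\sqrt3[m]$; $[3m+1]$; $\{1\}$, or with the sets $\sqrt3[m]$; $E_m$; $\{2\}$.
\end{itemize}
\end{theorem}

For a plane spanned by two normals, the hyperplanes of $\cH$ with normals in this plane form a periodic configuration of dimension two, which we call a \emph{section} of $\cH$. The two Theorems give the following criterion.

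\begin{corollary}\label{cor}
A periodic configuration of any dimension admits a BA function if and only if each of its sections has two orthogonal directions or is in the list of Theorem~\ref{thmB}.
\end{corollary}

We also prove that all these functions are bispectral (Theorem~\ref{thmC}).

Case $(A)$ and the first two cases of $(G)$ are Macdonald's, and $(B_1)$ is Koornwinder's. Case $(B_2)$ appears to correspond to the additional rank two case in \cite{St}. The family $(C)$ contains $A_2(m)$ and relativistic versions of the deformed $BC$ configurations of \cite{F,MRV}. The last case of $(G)$ and the two cases $(AG)$ are relativistic versions of $AG_2$. In \cite{FV} Feigin and Vrabec announce trigonometric versions of their difference operators. They also refer to an unpublished classification, by Fairley and Feigin, of real planar trigonometric locus configurations, which is a non-relativistic counterpart of Theorem~\ref{thmB}. Neither of these is used here. Deformed Macdonald--Ruijsenaars operators have been constructed from double affine Hecke algebras in \cite{FS}. Our existence proof needs no operator.

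Two limitations should be noted. We treat real configurations in the original axiomatics, so the weaker axiomatics of \cite{F} is not covered. In dimension three and higher we prove the criterion of Corollary~\ref{cor}, but we do not enumerate its solutions.

The paper is organised as follows. In Section~\ref{s2} we express the existence of both kinds of BA function through one property of certain finite graphs, and prove Theorem~\ref{thmA}. In Section~\ref{s3} we study planar configurations with few lines. In Section~\ref{s4} we use Euler's formula to prove Theorem~\ref{thmB}. Section~\ref{s5} deals with bispectrality and gives an example in higher dimensions.

\section{Baker--Akhiezer functions and graphs}\label{s2}

Let $\cA$ be a planar configuration. Whenever the distance from a point $v\in\R^2$ to a line $a$ belongs to $A_a$, join $v$ by an edge to its mirror image in $a$. Each component of the resulting graph lies on a circle centred at the origin. Only finitely many points have more than one edge, so the components are finite.

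Consider a family of germs $f_v(h)$ of holomorphic functions at $h=0$, indexed by some vertices of a component. We call it \emph{compatible} if $f_v-f_w$ is divisible by $(v-w,h)$ for every edge $vw$ between these vertices. A vector $\xi$ such that the numbers $(v,\xi)$ are distinct orders the vertices by height.

\begin{definition}
The configuration $\cA$ has property (F) if the following holds for every component, every such $\xi$ and every vertex $\zeta$. There is a compatible family on the whole component which vanishes at all vertices higher than $\zeta$, and has $f_\zeta=\prod_w(w-\zeta,h)$, where $w$ runs over the higher neighbours of $\zeta$.
\end{definition}

By taking homogeneous parts, we may assume that the $f_v$ are homogeneous polynomials of the same degree. Such families are the Thom classes of equivariant cohomology on graphs; see Guillemin and Zara \cite{GZ}.

\begin{lemma}\label{ext}
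If $\cA$ has property (F), then a compatible family on the vertices above a given height extends to the whole component. The germs may depend on additional variables.
\end{lemma}
\begin{proof}
Let $\zeta$ be the highest vertex with $f_\zeta\ne0$. Then $f_\zeta$ is divisible by each of the pairwise non-proportional forms $(w-\zeta,h)$, where $w$ is a higher neighbour. Subtract the corresponding multiple of the family given by (F), and repeat.
\end{proof}

The next statement implies Theorem~\ref{thmA}.

\begin{theorem}\label{crit}
A periodic configuration admits a BA function if and only if every $\cH_X$ has property (F). A planar configuration admits an additive BA function if and only if it has property (F).
\end{theorem}
\begin{proof}
Let $\Gamma$ be the group generated by the vectors $2su$ from \eqref{qi}. Write $t^\lambda=e^{(\lambda,x)}$ and $\psi=Pe^{(z,x)}$. The conditions \eqref{qi} are a finite homogeneous linear system for the coefficients of $P$ over the ring $\C[\Gamma]$ spanned by the $t^\lambda$. Its solvability is therefore the same over all fields containing this ring.

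Order $\Gamma$ by a vector $\xi$ that is not orthogonal to any non-zero element of $\Gamma$. For a pair $e=(H,s)$, $s\in A_H$, choose the sign of $u$ so that $\nu_e=2su$ is positive, and let $L_e$ be the hyperplane $(u,z)=ic-s$. For $P=\sum_\lambda t^\lambda P_\lambda(z)$ the conditions become
\begin{equation}\label{rec}
P_\lambda(z)=P_{\lambda-\nu_e}(z+\nu_e)\quad\text{at } z\in L_e .
\end{equation}
In the torus $\C^n/2\pi i\Lambda^*$, the $L_e$ become finitely many distinct hypersurfaces $e^{(\alpha_H,z)}=c_e$. The Laurent polynomial $p_0=\prod_e(e^{(\alpha_H,z)}-c_e)$ has Newton polytope $\cN$.

\emph{Necessity.} Take a solution over $\C[\Gamma]$ whose lowest term is $P_0$. By \eqref{rec}, $P_0$ vanishes on all $L_e$, so we may assume that $P_0=p_0$. Let $y\in X$ lie only on hyperplanes containing $X$, and let $\zeta$ be a vertex of the graph of $\cH_X$. On its component put
\[
f_v(h)=P_{\zeta-v}(iy+v+h).
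\]
This family is compatible by \eqref{rec}, and it vanishes above $\zeta$. The germ $f_\zeta$ is the required product times an invertible germ, by which we divide the family. Every ordering of the component by height is obtained from some admissible $\xi$, so (F) holds. The additive case is the same, with $y=0$ and $p_0=\prod_e((u,z)+s)$.

\emph{Sufficiency.} Let $\Gamma_+$ be the monoid generated by the $\nu_e$. It has finitely many elements below any given height. We construct a formal series solution, with $P_0=p_0$ and $P_\lambda=0$ for $\lambda\notin\Gamma_+$, by induction on $\lambda$. At each step \eqref{rec} prescribes the restrictions of $P_\lambda$ to the $L_e$.

These restrictions extend locally at a generic point $z_0$ of an intersection $L_e\cap L_{e'}$. Indeed, $\operatorname{Im}z_0$ is a generic point of a flat $X$ of codimension two. Let $v_0$ be the projection of $\operatorname{Re}z_0$ to the plane of $\cH_X$. For the vertices $v$ higher than $v_0$ in its component, the germs
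\[
f_v(h)=P_{\lambda+v_0-v}(z_0+v-v_0+h)
\]
are already defined and are compatible. Lemma~\ref{ext} gives a germ $f_{v_0}$, which is the required local extension.

Now let $Y$ be the projective toric variety of $\cN$, and let $\mathcal L$ be the line bundle whose sections are the Laurent polynomials supported in $\cN$. The variety $Y$ is Cohen--Macaulay and $H^1(Y,\mathcal O)=0$ \cite[\S9.2]{CLS}. The zero divisor $D$ of $p_0$ is the union of the closures of the $L_e$. It is reduced and Cohen--Macaulay. The restriction of $p_0$ to each orbit of $Y$ is non-zero and square-free, so two components of $D$ meet in codimension two only along subvarieties that intersect the open torus.

The prescribed values are sections of $\mathcal L$ on the components of $D$. By the above, they form a section of $\mathcal L|_D$ outside a subset of codimension two in $D$, and hence on all of $D$. This section lifts to $Y$ because $H^1(Y,\mathcal O)=0$. The lift is $P_\lambda$.

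In the additive case, the local extensions show that some polynomial $P_\lambda$ satisfies \eqref{rec}, and it remains to reduce its degree. Let $M=\sum m_a$. For a line $a$ use the coordinates $k=(u_a,z)$ and $\tau$, where $\tau$ runs along $a$. Assume inductively that the earlier terms have degree at most $M-m_a$ in $\tau$, for each $a$. Write $P_\lambda=\sum_j\tau^jg_j(k)$ and $d=\deg P_\lambda$. By \eqref{rec}, $g_j$ has $m_a$ distinct zeros when $j>M-m_a$.

If $d\ge M$, then $g_j=0$ for $j>d-m_a$. So the top part of $P_\lambda$ is divisible by $k^{m_a}$ for every $a$, and we can lower $d$ by subtracting a multiple of $p_0$. Once $d<M$, the same count gives $g_j=0$ for $j>M-m_a$. This completes the induction, and the series has the required highest term in $z$.
\end{proof}

Property (F) has two elementary consequences. The identity in the second is of the same kind as the compatibility conditions in \cite{F}.

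\begin{lemma}\label{rules}
Suppose that $\cA$ has property (F).
\begin{enumerate}
\item Consecutive vertices of a component along its circle are joined by an edge.
\item The two ends of an edge have equally many edges pointing to a given side of it.
\item If the reflection in a line $a$ of $\cA$ permutes the lines, and preserves their sets except possibly for one pair $b,b'$, then $A_b=A_{b'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. If $\zeta$ has no higher neighbour, then its family has degree zero and so is constant. Hence $\zeta$ is the highest vertex. For consecutive vertices $v,w$ choose $\xi$ so that they are the two highest. The lower one must be joined to the other.

2. Choose $\xi$ almost orthogonal to the edge $vw$ and pointing to the given side, so that $w$ is just above $v$. Let $k_v,k_w$ be the two numbers of edges. The family for $\zeta=w$ has degree $k_w$. Its member $f_v$ is non-zero, since $f_w$ is not divisible by $(v-w,h)$, and it is divisible by $k_v$ independent linear factors. So $k_v\le k_w$, and the reverse inequality follows by symmetry.

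3. Direct all the normals $u_{a'}$, $a'\neq a$, to the same side of $u_a$, and put $\rho(z)=\prod_{a'\ne a}g_{a'}((u_{a'},z))$, where $g_{a'}(t)=\prod_{s\in A_{a'}}(t+s)$. By part 2, the polynomials $\rho(z\pm su_a)$, $z\in a$, have the same zeros for $s\in A_a$, so they are equal. After cancelling the symmetric factors we find that $g_b/g_{b'}$ is periodic. Hence $g_b=g_{b'}$.
\end{proof}

\begin{lemma}\label{poly}
The condition in (F) holds for a component which is a linear projection of the graph of a simple convex polytope, bijective on vertices.
\end{lemma}
\begin{proof}
Let $\Phi$ be a facet with inner normal $\eta$. For a vertex $v\in\Phi$, scale the edge leaving $\Phi$ at $v$ so that $\eta$ takes the value $1$ on it, and let $\epsilon_v$ be its projection. Put $f_v=(\epsilon_v,h)$ on $\Phi$ and $f_v=0$ elsewhere. This family is compatible, because the edges leaving $\Phi$ at adjacent vertices lie in a common 2-face. The downward edges at $\zeta$ span a face whose highest vertex is $\zeta$. The product of the families of the facets containing this face is the required one, up to a constant.
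\end{proof}

\begin{remark}
Let $c_0\in\R$ satisfy $2c_0\Gamma\subset\Lambda$, and replace $e^{(z,x)}$ in Definition~\ref{def} by $e^{(z,x)+c_0(z,z)}$. Twisted BA functions of this kind were introduced for root systems in \cite{CE}. The right-hand side of \eqref{rec} acquires the constant factor $e^{2ic_0(\nu_e,y)}$, $y\in H$, which is absorbed by multiplying $f_v$ by $e^{2ic_0(v,y)}$. So Theorems~\ref{thmA} and~\ref{thmB} hold for twisted functions too.
\end{remark}

\section{Planar configurations with few lines}\label{s3}

In this Section $\cA$ is a planar configuration, and $\varphi_a$ is the polar angle of the line $a$. We first consider only the multiplicities. We use the following results. A \emph{rational BA function} is a function $P(z,x)e^{(z,x)}$, with highest term $\prod(u_a,z)^{m_a}$ in $P$, whose first $m_a$ odd normal derivatives in $z$ vanish on each line $a$. If it exists, then the lines form a locus configuration \cite[Corollary 2.7, \S3]{CFV}. By Berest's theorem (see \cite{B} and \cite[\S4]{CFV}), such a configuration is given by the Berest--Lutsenko formula
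\begin{equation}\label{BL}
U(\varphi):=\sum_a\frac{m_a(m_a+1)}{\sin^2(\varphi-\varphi_a)}=-2\partial_\varphi^2\log W[\chi_1,\dots,\chi_N].
\end{equation}
Here $W$ is the Wronskian and $\chi_j=\cos(k_j\varphi+\theta_j)$, with integers $0<k_1<\dots<k_N$. Darboux transformations that lower the multiplicities, as in the next proof, were used for particular arrangements in \cite{FJ}.

\begin{proposition}\label{equil}
If $\cA$ has property (F), then for all $j\ge0$ and all lines $a$ with $m_a>j$,
\begin{equation}\label{Ej}
\sum_{b\ne a}\max(m_b-j,0)\cot(\varphi_a-\varphi_b)=0 .
\end{equation}
\end{proposition}
\begin{proof}
Let $Pe^{(z,x)}$ be the additive BA function and let $M=\sum m_a$. The coefficients of $P$ can be taken rational in exponentials. So $\epsilon^MP(z/\epsilon,\epsilon x)=\epsilon^d(\bar P+O(\epsilon))$ with $d\le0$ and $\bar P\neq0$. In the limit, the conditions \eqref{qi} say that the first $m_a$ odd normal derivatives of $\bar Pe^{(z,x)}$ vanish on $a$. This makes the top part of $\bar P$ divisible by $\prod(u_a,z)^{m_a}$, as in the proof of uniqueness in \cite{CSV}. Hence $d=0$, the function $\bar Pe^{(z,x)}$ is a rational BA function, and \eqref{BL} holds.

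Put $\delta=\prod_a\sin^{m_a}(\varphi-\varphi_a)$. We claim that $\delta^{-1}$ is an eigenfunction of $-\partial_\varphi^2+U$. This operator has the eigenfunction
\[
\Psi(k,\varphi)=i^{-N}\,\frac{W[\chi_1,\dots,\chi_N,e^{ik\varphi}]}{W[\chi_1,\dots,\chi_N]}=e^{ik\varphi}(k^N+\dots),
\]
which is asymptotic to $e^{ik\varphi}\prod(k\pm k_j)$ as $\operatorname{Im}\varphi\to\pm\infty$. Its poles have orders at most $m_a$. So $\delta\Psi=e^{i(k-M)\varphi}q_k(e^{2i\varphi})$ for a polynomial $q_k$ of degree at most $M$.

Since $U$ is real, for real $k,\varphi$ we have $\overline{\Psi(k,\varphi)}=(-1)^N\Psi(-k,\varphi)$. Evaluating the Wronskian at infinity gives
\[
\operatorname{Im}(\overline\Psi\,\partial_\varphi\Psi)=k\prod_j(k^2-k_j^2).
\]
For $k>k_N$ this is positive. It follows that $\delta\Psi$ has no real zeros and that its argument is increasing. (A zero at $\varphi_a$ would make both $\Psi$ and $\overline\Psi$ proportional to the solution that vanishes there.)

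As $k\to+\infty$, exactly $m_a$ zeros of $\delta\Psi$ tend to $\varphi_a$. The coefficient of $k^{N-r}$ in $e^{-ik\varphi}\Psi$ has poles of order at most $r$. So in the variable $\sigma=k(\varphi-\varphi_a)$ the normalised function $\Psi$ tends to a multiple of $\sqrt\sigma K_{m_a+1/2}(-i\sigma)$. The $m_a$ zeros of this function lie in the lower half-plane \cite[\S15.7]{W}. Thus $q_k$ has no zeros in the unit disc for large $k$, and by continuity for all $k>k_N$. The argument of $\delta\Psi$ therefore grows by $\pi(k-M)$ on $[0,\pi]$, and we conclude that $k_N\ge M$.

The eigenfunction $\eta=W[\chi_1,\dots,\chi_{N-1}]/W[\chi_1,\dots,\chi_N]$ is $O(e^{-k_N|\operatorname{Im}\varphi|})$. So $\delta\eta$ is entire and bounded, hence constant. This proves the claim. The expansion of the eigenvalue equation for $\delta^{-1}$ at $\varphi_a$ gives \eqref{Ej} for $j=0$. Moreover, $W[\chi_1,\dots,\chi_{N-1}]$ is proportional to $W[\chi_1,\dots,\chi_N]/\delta$. So \eqref{BL} also holds for the multiplicities $m_a-1$, and we finish by induction.
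\end{proof}

By \eqref{Ej}, a configuration of two lines is orthogonal. If there are more lines, then adjacent lines form an acute angle. Otherwise, at one of these two lines, all the cotangents would be of the same sign and not all zero.

We call a line \emph{light} if $m_a=1$ and \emph{heavy} if $m_a\ge2$. A configuration of three or four equally spaced lines is \emph{regular} if its multiplicities are invariant under all the reflections. For $m>l\ge0$, let $C(m,l)$ consist of two orthogonal lines of multiplicities $m$ and $l$, and two light lines at angles $\pm\varphi$ to the first, where
\begin{equation}\label{tan}
\tan^2\varphi=\frac{2m+1}{2l+1}.
\end{equation}
For $m\ge2$ we call it \emph{deformed}; $C(1,0)$ is regular.

\begin{proposition}\label{small}
Suppose that $\cA$ satisfies \eqref{Ej}, has three, four or five lines, and that their cross-ratios are rational. Then $\cA$ is regular or deformed. In particular, it does not have five lines.
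\end{proposition}
\begin{proof}
For $j=0$, the equations \eqref{Ej} describe critical points of $\sum m_am_b\log|\sin(\varphi_a-\varphi_b)|$. For a fixed cyclic order this function is strictly concave modulo rotations, so the solution is unique (cf.\ \cite{Mu}). Subtracting the equations with $j=0$ and $j=1$ gives
\begin{equation}\label{unit}
\sum_{b\ne a}\cot(\varphi_a-\varphi_b)=0\quad\text{for heavy } a.
\end{equation}
We use induction on the number $N$ of lines. Let $r$ be the number of heavy lines. If $r=0$ or $r=N$, then the lines are equally spaced by uniqueness. Five such lines have irrational cross-ratios, and for $N=3,4$ the configuration is regular by \eqref{Ej}.

Let $r=1$, with multiplicity $m$. By uniqueness $\cA$ is symmetric in the heavy line. For $N=3,4$ we get $C(m,0)$ and $C(m,1)$; the formula \eqref{tan} is the equation \eqref{Ej} at a light line. For $N=5$ let the light lines be at angles $\pm\theta_1,\pm\theta_2$. Put $y_i=\tan^2\theta_i$ and $\mu=2m+1$. The equations are
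\[
\mu-y_1+\frac{4y_1(1+y_2)}{y_1-y_2}=0
\]
and the same with $y_1,y_2$ exchanged. They give $y_1+y_2=2(\mu+2)$ and $y_1y_2=\mu(\mu+2)/3$. Since $\tan\theta_1/\tan\theta_2$ is rational, the $y_i$ are rational and $y_1y_2$ is a square. The discriminant is then a square too, so both $3\mu(\mu+2)$ and $6(\mu+2)(\mu+3)$ are squares. As $\mu$ and $\mu+2$ are coprime, the first condition, considered modulo $3$, gives $\mu=p^2$ and $\mu+2=3q^2$. The second then says that $2(\mu+3)$ is a square. But it is congruent to $2$ modulo $3$.

Let $2\le r<N$. The heavy lines with multiplicities $m_a-1$ satisfy \eqref{Ej}, so they are orthogonal, regular or deformed. Let $g(\varphi)=\sum\cot(\varphi-\varphi_b)$, summed over the light lines. It has exactly $N-r$ zeros modulo $\pi$. By \eqref{unit}, it vanishes at each heavy line which is a symmetry axis of the set of heavy lines. This excludes $r=4$, the case $r=2$, $N=3$, and the case of three equally spaced heavy lines.

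If $r=2$ and $N=4$, then the light lines are symmetric, and we get a regular or deformed configuration. If $r=2$ and $N=5$, then three non-zero real numbers would satisfy $\sum c_i=\sum c_i^{-1}=0$, which is impossible.

It remains to consider heavy lines of multiplicities $m,2,2$ at angles $0,\pm\varphi$, where $x=\tan^2\varphi=2m-1\ge5$. Since $g(0)=0$, the light lines are symmetric. If there is one, then \eqref{unit} at $\varphi$ gives $x=1$. If there are two, at angles $\pm\theta$, put $y=\tan^2\theta$. Then \eqref{unit} at $\varphi$ and \eqref{Ej} at $\theta$ read
\[
3-x+\frac{4x(1+y)}{x-y}=0,\qquad x+2-y+\frac{8y(1+x)}{y-x}=0 .
\]
The first gives $y=x(x-7)/(5x-3)$, and the second then gives $y=16-x$. So $x^2-15x+8=0$, which has no integer solution.
\end{proof}

Next we determine the sets of shifts. In the following Proposition they are given up to a common factor.

\begin{proposition}\label{sets}
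Property (F) holds in the following cases if and only if the sets are as stated.
\begin{enumerate}
\item Three equally spaced lines: all the sets equal $[m]$.
\item Four equally spaced lines: one orthogonal pair has the set $\Sigma(a,b)$, and the other has $\frac1{\sqrt2}[m]$.
\item The lines of $C(m,l)$, with normals $e_1$, $e_2$, $e_1\pm\sqrt\kappa\,e_2$, where $\kappa=\frac{2m+1}{2l+1}$: the sets are $\Sigma(a,b)$, $\sqrt\kappa\,\Sigma(a',b')$, $\{\hf\sqrt{1+\kappa}\}$, with $2a+1=\kappa(2a'+1)$ and $b=\kappa b'$.
\item Six lines with normals $\beta_i$ and $\beta_i-\beta_j$, the latter three having the set $\sqrt3[m]$: the former three have a common set $S$, equal to $[l]$, $3[l]$ or $E_m$.
\end{enumerate}
\end{proposition}
\begin{proof}
In cases 1, 2 and 4 the additive BA function exists for the stated sets. This is proved in \cite{CSV} for reduced root systems, in \cite{Ch00} for $BC_2$, and in \cite[\S5]{FV} for $S=E_m$. So only necessity is needed in these cases. By Lemma~\ref{rules}(3), the sets are invariant under all the reflections. Hence the component of a point is its orbit under the group generated by the reflections which give edges at that point. We apply Lemma~\ref{rules}(1) to these orbits.

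\emph{Case 1.} Let $s>s'$ belong to the common set. The point at distances $s,s',s-s'$ from the three lines has a hexagon with half-sides $s'$ and $s-s'$ as its component. So the set is closed under positive differences, and it is proportional to $[m]$.

\emph{Case 2.} Let the coordinate axes have the set $A$ and the diagonals the set $D/\sqrt2$, where $\min D=1$. For $s\in A$ and $d\in D$, the component of $(s,s-d)$ is its full orbit. Therefore
\[
\min(s,|s-d|)\in A\cup\{0\},\qquad \bigl|s-|s-d|\bigr|\in D\cup\{0\}.
\]
With $d=1$, this shows that the only possible elements of $A$ in $(0,1]$ are $\hf$ and $1$, and that $s-1\in A$ if $s>1$. So $A=\Sigma(a,b)$.

If $b>0$, take $s=\hf$. Then $d-1\in D$ whenever $d>1$, so $D=[m]$. If $b=0$, take $s=1$. Then $D$ has no elements in $(1,2)$, and $d-2\in D$ whenever $d>2$. So $D=2\Sigma(c,c')$ and $A=[a]$, which is the stated form with the two pairs exchanged.

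\emph{Case 3.} The two light lines have equal sets by Lemma~\ref{rules}(3). We normalise their edges, which we call diagonal, to be $(1,\pm\sqrt\kappa)$. Let $A$ and $\sqrt\kappa B$ be the other two sets. For $s\in A$ consider the diagonal edge from $v=(s,y)$ to $v'=(s-1,y-\sqrt\kappa)$. Here $y=\sqrt\kappa/2-(s-\hf)/\sqrt\kappa$. Its component is symmetric in the vertical axis.

Suppose that $s>1$. Then $v'$ lies in the open lower right quadrant. The next vertex along the lower arc from $v'$ to its mirror image is joined to $v'$. If it were not the mirror image, this edge would point down and to the left, and so would continue the chord $vv'$. This is impossible, so $s-1\in A$.

Suppose that $0<s<1$. Then $v$ is joined to $(1-s,y-\sqrt\kappa)$ by a descending path along the right half of the circle. The total drop is $\sqrt\kappa$, so the path is one diagonal edge or is vertical. Its horizontal displacement $1-2s$ is not $\pm1$, so $s=\hf$. Thus $A=\Sigma(a,b)$, and similarly $B=\Sigma(a',b')$.

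An edge in the direction $(1,\sqrt\kappa)$ has ends
\[
v_\pm=\bigl(-r\pm\hf,\ \sqrt\kappa\,(r'\pm\hf)\bigr),\qquad r=\kappa r'\in\R .
\]
Consider the other edges pointing to the same side as $e_1$. At $v_+$ they occur when $r-\hf\in A$, when $r'+\hf\in B$, and when $r=\hf$. At $v_-$ they occur when $r+\hf\in A$, when $r'-\hf\in B$, and when $r'=\hf$. So Lemma~\ref{rules}(2) gives $\{a+\hf,b\}=\{\kappa(a'+\hf),\kappa b'\}$. As $\kappa$ is a ratio of odd integers, these are the stated relations.

Conversely, assume these relations. A component without diagonal edges is a point, a segment or a rectangle. Otherwise we may assume by symmetry that it contains $v_\pm$ with $r\ge0$. For $r=0$ it is a segment or the complete graph on four vertices.

Let $r>0$. Call a vertex h-linked if it lies on the vertical axis or has a horizontal edge, and define v-linked similarly. A second diagonal edge occurs only at a vertex lying on an axis. Both of $v_\pm$ or neither are h-linked, unless $r\in\{a+\hf,b\}$, when only $v_+$ is. Both or neither are v-linked, unless $r'\in\{a'+\hf,b'\}$, when only $v_-$ is. The two exceptions occur together, and then the component is a convex polygon. In the remaining cases it is a segment, a triangle, a trapezoid, or a pair of coaxial rectangles with corresponding vertices joined. One of the rectangles may degenerate to a segment. Placing the rectangles in parallel planes gives a simple polytope. So Lemma~\ref{poly} applies to every component.

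\emph{Case 4.} Put $x_i=(\beta_i,v)$. There is an edge of the first kind at $v$ if $|x_i|\in S$, and one of the second kind if $|x_i-x_j|/3\in[m]$. An orbit of the dihedral group is described by two numbers $a,b\ge0$, for which these values are
\[
b,\quad b+3a,\quad 2b+3a\qquad\text{and}\qquad 2a+b,\quad a+b,\quad a,
\]
listed so that corresponding lines are orthogonal. If there are non-orthogonal edges of both kinds, then the component is the whole orbit. In that case $b\in S\cup\{0\}$ and $a\in[m]\cup\{0\}$.

For $s\in S$, the following orbits have such edges, with values $s$ and $1$:
\[
\begin{array}{c|ccccc}
s&(0,1]&[1,\frac32]&[\frac32,2]&[2,3]&[3,\infty)\\\hline
(b,a)&(s,1-s)&(3-2s,s-1)&(2s-3,2-s)&(3-s,s-2)&(s-3,1)
\end{array}
\]
Hence $S\subset\N$, we have $s-3\in S$ for $s>3$, and $2\in S$ implies $1\in S$. If $S\subset3\N$, then $S=3[l]$. Otherwise $1\in S$.

Let $s>s'$ belong to $S$. The point with $\{|x_i|\}=\{s,s',s-s'\}$ has the values $|s-2s'|/3$, $(s+s')/3$, $(2s-s')/3$ of the second kind. If none of them is in $[m]$, then $s-s'\in S$, as in Case 1. In particular, this holds if $3\nmid s+s'$.

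Suppose that $S$ is not of the form $[l]$, and let $s$ be the least element after a gap. Taking $s'=1$ gives $s=3j+2$ with $j\ge1$. Then $s-3\in S$, so $2\in S$, and $s'=2$ gives $3j\in S$. A next element $s_1>s$ cannot exist. Indeed, $s_1=s+1$ would give $s-1\in S$, and otherwise we would get $s_1\equiv2 \pmod 3$ and $s<s_1-2\in S$. So $S=E_j$. The pair $(s,s')=(3j+2,1)$ shows that $j\le m$.

Suppose that $j<m$. Number the vertices of the orbit $(b,a)=(1,j)$ cyclically from $0$ to $11$, so that the side $23$ is of the first kind. The chords $14$, $05$ and $25$ have values $3j+1$, $3j+2$ and $j+1$. So $05$ and $25$ are edges and $14$ is not. Choose $\xi$ so that $0,1,2,3$ are the highest vertices and $4$ is the next. The only higher neighbour of $4$ is $3$. So (F) gives a family of linear forms with $f_0=\dots=f_3=0$ and $f_4\neq0$. The edges $05$ and $25$ force $f_5=0$, and then the edges $34$ and $45$ force $f_4=0$. This contradiction shows that $j=m$.
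\end{proof}

\section{Periodic configurations on the plane}\label{s4}

Let $\cH$ be a periodic configuration on the plane with at least three directions, which admits a BA function. Let $k_v$ be the number of lines through a vertex $v$. We call $v$ \emph{double} or \emph{triple} if $k_v=2$ or $3$. By Theorem~\ref{crit} and Proposition~\ref{small}, $k_v\ne5$, and the vertices with $k_v=3,4$ are regular or deformed.

At such a vertex we call a line an \emph{axis} if its reflection preserves the lines through the vertex with their multiplicities. Heavy lines are axes, and two heavy lines can be adjacent only at a regular vertex. At a triple vertex of type $C(m,0)$, the angle between the axis and a light line has $\tan^2=2m+1$. The angle between the two light lines has $\tan^2=(2m+1)/m^2$. The angles at a regular triple vertex are given by the same formulas with $m=1$.

\begin{proposition}\label{shape}
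As a set of lines, $\cH$ is similar to one of the arrangements $(G)$, $(AG)$, or to an affine image of $(A)$, or to the arrangement
\begin{equation}\label{rect}
y_1\pm\sqrt\kappa\,y_2\in\Z,\qquad y_1\in\hf\Z,\qquad \sqrt\kappa\,y_2\in\hf\Z,\qquad\kappa\ge1,
\end{equation}
from which some lines of the last two families may be removed.
\end{proposition}
\begin{proof}
All angles of the faces are acute, except for the right angles at double vertices. So each face is a triangle or a rectangle. A face adjacent to a rectangle is a rectangle, and $\cH$ has three directions. Hence all faces are triangles. The \emph{type} of a face is the triple of numbers $k_v$ at its vertices. Put $K=\sum1/k_v-1$ for each face. By Euler's formula on the torus, the sum of $K$ over the faces modulo translations is zero.

Only the types $(2,3,3)$ and $(2,3,4)$ have $K>0$. The first does not occur, since no two numbers of the form $2m+1$ or $(2m+1)/m^2$ have product $1$. Consider a face $OPQ$ with $k_O=2$, $k_P=3$, $k_Q=4$, so that $K=\frac1{12}$. Let $a,b,d$ be the lines $OP$, $PQ$, $OQ$, and let $c$ be the third line through $P$. Let $\varphi$ be the angle at $P$, and put $x=\tan^2\varphi$. As $x\ne1$, the vertex $Q$ is deformed. So exactly one of $b,d$ is an axis at $Q$, and the other is light. Let $f$ be the second axis at $Q$.

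\emph{Case I: $d$ is an axis at $Q$.} Then $f$ is parallel to $a$, and $2m_f+1=x(2m_d+1)$. The face across $PQ$ has third vertex $R=c\cap f$.

(Ia) Suppose that $a$ is an axis at $P$. Then $x=2m_a+1$, the line $c$ is light, and $f$ is heavy. The angle at $R$ is $\varphi$, and $x<2m_f+1$. So $k_R\ge4$.

(Ib) Otherwise $c$ is a heavy axis and $x=(2m_c+1)/m_c^2$. Then $2m_c+1$ divides $2m_f+1$, so $f$ is heavy. The angle at $R$ has $\tan^2=2m_c+1\ge5$. So $k_R\ge6$.

In both cases the face $PQR$ has no double vertex and has $K\le-\frac16$.

\emph{Case II: $b$ is an axis at $Q$.} Then $d$ is light and $2m_f+1=x(2m_b+1)$. We claim that $b$ is an axis at $P$. If not, then $b$ is light and $a$ or $c$ is a heavy axis. If it is $c$, then $(2m_c+1)/m_c^2=(2m_f+1)/3$, which is impossible for $m_c\ge2$. If it is $a$, then $\varphi>\pi/3$, and the face across $PQ$ has the obtuse angle $3\varphi-\pi/2$. This proves the claim. Hence $x\ge3$ and $f$ is heavy.

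The four faces around $O$ have the further vertices $P'=a\cap f$ and $Q'=c\cap d$. With $|OP|=1$ we have
\[
|OQ|=\sqrt x,\qquad |OP'|=x,\qquad |OQ'|=\frac{2\sqrt x}{x-1}.
\]
At $P'$ the heavy line $f$ meets $a$ at the angle $\pi/2-\varphi\le\pi/6$, so $k_{P'}\ne3$. If $k_{P'}=4$, then the line $P'Q'$ is orthogonal to $f$, and $|OQ'|=x^{3/2}$. This gives $x=2$, which is false. So $k_{P'}\ge6$.

We have $k_{Q'}\ge4$, because the type $(2,3,3)$ does not occur. Suppose that $P$ is deformed. Then $c$ and $d$ are light, and their angle has $\tan^2=m_b^2/(2m_b+1)$ with $m_b\ge2$. Adjacent light lines at a vertex with $k_v=4$ have $\tan^2=3/(2l+1)$. So $k_{Q'}\ge6$ in this case.

The sum of $K$ over the four faces around $O$ is
\[
2\Bigl(\frac13+\frac14+\frac1{k_{P'}}+\frac1{k_{Q'}}-1\Bigr)\le0 .
\]
Equality requires that $P$ be regular, $k_{P'}=6$ and $k_{Q'}=4$. We call the union of these four faces a \emph{kite}.

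Now group the faces. Each kite is one group. Each face of Case I outside the kites is grouped with its neighbour $PQR$, which receives at most two such faces. Every other face is a group by itself. All groups have total $K\le0$, so all have total zero. Thus every kite satisfies the equality conditions, and every other face is one of the following:
\begin{itemize}
\item a face of type $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$;
\item a face of Case Ia;
\item a face of type $(3,4,4)$ grouped with two faces of Case Ia.
\end{itemize}

Suppose that there is a kite. It has angles $2\pi/3,\pi/2,\pi/3,\pi/2$ at $P,Q,P',Q'$, and its sides are axes at $Q$ and $Q'$. The face across $PQ$ or $PQ'$ has angles $\pi/3$ and $\pi/6$ on that side, so it falls under Case II. The face across $P'Q$ or $P'Q'$ has vertices with $k_v=4$ and $6$, so it also belongs to a kite. The plane is therefore tiled by the reflected copies of one kite. This is the arrangement $(AG)$.

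Suppose that there are no kites. A side with two triple ends occurs only in the type $(3,3,3)$, so this type fills the plane if it occurs. Let $P$ be the triple vertex of a face of Case Ia. Its first four neighbours $O,Q,R,O'$ have $k_v=2,4,4,2$. The remaining two are not double, so they form with $P$ a face of type $(3,4,4)$. Hence $P$ belongs to no face of type $(2,3,6)$, and that type also fills the plane if it occurs.

Otherwise consider a face $PQR$ of type $(3,4,4)$. It is isosceles with base angles at least $\pi/3$, and its base is an axis at $Q$ and $R$. So its mirror image in $QR$ is a face of the same type. Each triple vertex belongs to two opposite faces of this type. Their altitudes therefore join into full lines. After adding these lines, all faces have type $(2,4,4)$.

Finally, an arrangement whose faces all have the same type $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$ is combinatorially an affine Coxeter arrangement. Lines that do not meet are parallel. Three parallel families meeting only in triple points are equally spaced. The Coxeter arrangement contains such a triple of families, and this triple determines all its other lines. So our arrangement is an affine image of the Coxeter one. The right angles at the double vertices give \eqref{rect} in the second case and $(G)$ in the third. An added line is orthogonal to a line at each of its new double vertices, so it belongs to one of the last two families in \eqref{rect}.
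\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Two orthogonal lines have property (F), since the components are points, segments and rectangles. This, with Proposition~\ref{equil}, settles the case of two directions. In each listed configuration, every vertex is an orthogonal pair or appears in Proposition~\ref{sets}. For $(AG)$ this is checked below. So the BA function exists by Theorem~\ref{crit}.

Conversely, we apply Proposition~\ref{sets} at the vertices of the arrangements from Proposition~\ref{shape}. The set $A_H$ is the same at all vertices of a line $H$.

In an affine image of $(A)$, the vertices are all regular or all deformed. This gives $(A)$, or $(C)$ with all $a'_\varepsilon=b'_\varepsilon=0$.

In \eqref{rect}, any two crossing lines of the first family have equal sets, so this family has a common set $D$. If $\kappa>1$, the axes at the vertices are horizontal and vertical. By Proposition~\ref{sets}(3), $D$ has one element, and the sets of the horizontal and the vertical line through a crossing of the first family determine each other. Here a removed line has the empty set. These crossings pair the lines with the same $\varepsilon$, so we get $(C)$.

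If $\kappa=1$, no lines are removed, because a triple vertex has no right angle. The lines $y_i\in\Z$ have a common set, and so do the lines $y_i\in\hf+\Z$. If $D$ is not proportional to some $[m]$, then Proposition~\ref{sets}(2) gives $(B_2)$. If $D=\frac1{\sqrt2}[m]$, then each of the other two sets is of the form $\Sigma(a,b)$, $[k]$ or $\hf[k]$. The last two are special cases of the first, and we get $(B_1)$.

In $(G)$ and $(AG)$ the triple vertices are regular, and they connect all the lines with normals $\beta_i-\beta_j$. So these lines have a common set, which we normalise to $\sqrt3[m]$. By Proposition~\ref{sets}(4), the lines $(\beta_i,y)\in\Z$ have a common set $S$, which is as stated in $(G)$.

In $(AG)$ there are also vertices with four lines. At each of them a line with the set $S$ and a line with the set $\sqrt3[m]$ are the axes, and $\kappa=3$. By Proposition~\ref{sets}(3), the other two lines have a set $\{d\}$, and the conditions are
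\[
[m]=d\,\Sigma(a',b'),\qquad S=d\,\Sigma(3a'+1,3b').
\]
There are two solutions. The first is $d=1$, $(a',b')=(m,0)$, with $S=[3m+1]$. The second is $d=2$, $(a',b')=(\lfloor m/2\rfloor,\lceil m/2\rceil)$, with $S=E_m$. Both sets are allowed by Proposition~\ref{sets}(4), and $S$ determines $d$. This gives the two cases $(AG)$.
\end{proof}

\section{Bispectrality}\label{s5}

Let $\cH$ be a periodic configuration of any dimension which admits a BA function $\psi$. We normalise $\psi$ to have coefficients in $\C[\Gamma]$. Let $\mathcal R$ be the ring of Laurent polynomials $\sum_{\gamma\in\Lambda}p_\gamma e^{(\gamma,z)}$ satisfying \eqref{qi} for all $H\in\cH$.

\begin{theorem}\label{thmC}
The function $\psi$ is unique up to a factor depending on $x$. For each $p\in\mathcal R$ there is a difference operator $L_p$ in $x$ such that $L_p\psi=p(z)\psi$. There is a non-zero ideal $I\subset\C[\Gamma]$ such that for each $\mu\in I$ there is a difference operator $D_\mu$ in $z$ with $D_\mu\psi=\mu(x)\psi$. Each of the two families is commutative and contains $n$ algebraically independent operators.
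\end{theorem}
\begin{proof}
The first two statements follow the argument of \cite{Ch02}. Let $\Delta$ be a lattice polytope, and let $\gamma_0$ be a vertex of $\cN$. Consider solutions $Pe^{(z,x)}$ of \eqref{qi} with $P$ supported in $\cN+\Delta$, over the fraction field of $\C[\Gamma]$. After clearing denominators, the lowest term of a non-zero solution is $p_0g$ with $g\neq0$ supported in $\Delta$, by \eqref{rec}. Such a product has a non-zero coefficient at some point of $\gamma_0+\Delta$. So the space of solutions has dimension at most $|\Delta\cap\Lambda|$.

The solutions $\psi(z,x+\gamma)$, $\gamma\in\Delta\cap\Lambda$, have distinct extreme monomials. Hence they form a basis. The case $\Delta=\{0\}$ gives uniqueness. Expanding $p\psi$ in this basis gives $L_p$. A non-zero difference operator in $x$ does not annihilate $\psi$, so the $L_p$ commute.

For the dual operators we use the standard argument for bispectral Darboux transformations \cite{BHY}. Let $\Pi\ne0$ be a Laurent polynomial vanishing on all the hyperplanes $L_e$ and $L_e+\nu_e$. The ring $\mathcal R$ contains all its multiples. The function $\Pi e^{(z,x)}$ satisfies \eqref{qi}, so
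\[
\delta(x)\,\Pi(z)\,e^{(z,x)}=\sum_\gamma c_\gamma(x)\,\psi(z,x+\gamma)
\]
with finitely many $c_\gamma\in\C[\Gamma]$ and a non-zero $\delta\in\C[\Gamma]$.

For $\mu\in\C[\Gamma]$, let $\hat\mu$ be the difference operator in $z$ with constant coefficients such that $\hat\mu e^{(z,x)}=\mu(x)e^{(z,x)}$. Write $\psi=Se^{(z,x)}$, where $S$ is a difference operator in $z$. The identity above becomes $\Pi\hat\delta=SS'$, with $S'=\sum_\gamma e^{(\gamma,z)}\hat c_\gamma$.

Let $I$ be generated by $\prod_\gamma\delta(x-\gamma)$. For $\mu\in I$ every $\mu(x+\gamma)$ is divisible by $\delta$, so $\hat\mu S'=S''\hat\delta$ for a difference operator $S''$. Put $D_\mu=SS''\Pi^{-1}$. Then $D_\mu SS'=S\hat\mu S'$. Difference operators have no zero divisors, so $D_\mu S=S\hat\mu$. This gives the eigenvalue equation and the commutativity. Finally, both $\Lambda$ and $\Gamma$ span $V$, so each ring of eigenvalues contains $n$ algebraically independent elements.
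\end{proof}

As an application in higher dimensions, let $k\ge3$ be odd. In $\R^{n+1}$, with coordinates $y_0,\dots,y_n$, take the hyperplanes $y_i\pm y_j\in\Z$, $1\le i<j\le n$, with the set $\frac1{\sqrt2}[k]$. In each coordinate plane $(y_i,y_0)$ take one and the same configuration $(C)$ with $\kappa=k$. The sections containing the normals $e_i\pm e_j$ and $e_i-\sqrt k\,e_0$ are of type $(C)$ with $\kappa=2k+1$. The other sections are orthogonal pairs or are of type $(A)$, $(B_1)$ or $(C)$. Corollary~\ref{cor} and Theorem~\ref{thmC} therefore give a bispectral difference BA function for this deformed Koornwinder configuration. Its non-relativistic counterpart was constructed in \cite{MRV}.

\begin{thebibliography}{99}
\bibitem{BHY} Bakalov, B.; Horozov, E.; Yakimov, M. ``General methods for constructing bispectral operators'', \textit{Phys. Lett. A} \textbf{222} (1996), 59--66.
\bibitem{B} Berest, Yu. ``Solution of a restricted Hadamard problem on Minkowski spaces'', \textit{Comm. Pure Appl. Math.} \textbf{50} (1997), 1019--1052.
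\bibitem{Ch00} Chalykh, O. ``Bispectrality for the quantum Ruijsenaars model and its integrable deformation'', \textit{J. Math. Phys.} \textbf{41} (2000), 5139--5167.
\bibitem{Ch02} Chalykh, O. ``Macdonald polynomials and algebraic integrability'', \textit{Adv. Math.} \textbf{166} (2002), 193--259.
\bibitem{CE} Chalykh, O.; Etingof, P. ``Orthogonality relations and Cherednik identities for multivariable Baker--Akhiezer functions'', \textit{Adv. Math.} \textbf{238} (2013), 246--289.
\bibitem{CFV} Chalykh, O.; Feigin, M.; Veselov, A. ``Multidimensional Baker--Akhiezer functions and Huygens' principle'', \textit{Comm. Math. Phys.} \textbf{206} (1999), 533--566.
\bibitem{CSV} Chalykh, O.; Styrkas, K.; Veselov, A. ``Algebraic integrability for the Schr\"odinger equation and finite reflection groups'', \textit{Theoret. and Math. Phys.} \textbf{94} (1993), 182--197.
\bibitem{CV} Chalykh, O.; Veselov, A. ``Commutative rings of partial differential operators and Lie algebras'', \textit{Comm. Math. Phys.} \textbf{126} (1990), 597--611.
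\bibitem{CLS} Cox, D.; Little, J.; Schenck, H. \textit{Toric varieties}, Amer. Math. Soc., 2011.
\bibitem{F} Feigin, M. ``Bispectrality for deformed Calogero--Moser--Sutherland systems'', \textit{J. Nonlin. Math. Phys.} \textbf{12}, suppl.~2 (2005), 95--136.
\bibitem{FJ} Feigin, M.; Johnston, D. ``A class of Baker--Akhiezer arrangements'', arXiv:1212.3597.
\bibitem{FS} Feigin, M.; Silantyev, A. ``Generalized Macdonald--Ruijsenaars systems'', arXiv:1102.3903.
\bibitem{FV} Feigin, M.; Vrabec, M. ``Bispectrality of $AG_2$ Calogero--Moser--Sutherland system'', arXiv:2204.03677.
\bibitem{GZ} Guillemin, V.; Zara, C. ``1-skeleta, Betti numbers, and equivariant cohomology'', \textit{Duke Math. J.} \textbf{107} (2001), 283--349.
\bibitem{Ko} Koornwinder, T. ``Askey--Wilson polynomials for root systems of type $BC$'', \textit{Contemp. Math.} \textbf{138} (1992), 189--204.
\bibitem{M} Macdonald, I. ``Orthogonal polynomials associated with root systems'', \textit{S\'emin. Lothar. Comb.} \textbf{45} (2000), B45a.
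\bibitem{MRV} McWhinnie, I.; Rooke, L.; Vrabec, M. ``Baker--Akhiezer function for the deformed root system $BC(l,1)$ and bispectrality'', arXiv:2406.00815.
\bibitem{Mu} Muller, G. ``2D locus configurations and the charged trigonometric Calogero--Moser system'', arXiv:1012.5287.
\bibitem{R} Ruijsenaars, S. ``Complete integrability of relativistic Calogero--Moser systems and elliptic function identities'', \textit{Comm. Math. Phys.} \textbf{110} (1987), 191--213.
\bibitem{St} Stokman, J. ``Macdonald--Koornwinder polynomials'', arXiv:1111.6112.
\bibitem{W} Watson, G. \textit{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.
\end{thebibliography}

\end{document}
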